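\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bF}{\overline F}
\newcommand{\bPhi}{\overline\Phi}

\numberwithin{equation}{section}

\begin{document}

\title[Truncated heavy tails with many jumps]{Large deviations for truncated heavy-tailed random vectors with any number of big jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sums of $n$ i.i.d.\ regularly varying random vectors truncated at a radius $M_n\to\infty$. Known results for soft truncation concern deviations that need a bounded number of big jumps, and the regime between soft and hard truncation was left open. We prove large deviation principles for all three regimes and any number of jumps. When the spectral measure has full support, we also prove a local saddle point formula with relative error $o(1)$ in the intermediate and hard regimes. In dimension one, under a density assumption, we obtain exact asymptotics in every regime at all levels up to $(1-\epsilon)nM_n$. These show that the sum stops using the fewest possible jumps once their number exceeds an explicit multiple of $\log^2\{nP(\|H\|>M_n)\}$, where $H$ is an untruncated summand.
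\end{abstract}
\keywords{heavy tails, truncation, regular variation, large deviation, saddle point approximation}
\maketitle

\section{Introduction}\label{sec:intro}

A sum of heavy-tailed random vectors becomes large through a single large summand; see \cite{Nagaev,HLMS}. If the summands are truncated, several large ones may be needed, and their number grows with the size of the deviation. This paper determines the probability of such deviations when that number is unbounded, for every growth rate of the truncating threshold.

We use the model of \cite{CS,Ch}. Let $H$ be an $\bbr^d$-valued random vector such that $\bF(y):=P(\|H\|>y)$ is regularly varying with index $-\alpha<0$, where $\|\cdot\|$ is the Euclidean norm. Suppose that the law of $H/\|H\|$ given $\|H\|>y$ converges weakly, as $y\to\infty$, to a probability measure $\sigma$ on the unit sphere $\cS$. As in \cite{Ch}, $H$ is symmetric if $\alpha=1$ and has mean zero if $\alpha>1$. Let $L\ge0$ have a finite exponential moment. Given $M_n\to\infty$ and independent copies $H_j,L_j$ of $H$ and $L$, put
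\[
X_{nj}:=H_j\one(\|H_j\|\le M_n)+\frac{H_j}{\|H_j\|}(M_n+L_j)\one(\|H_j\|>M_n),
\]
and $S_n:=\sum_{j=1}^nX_{nj}$. Let $\lambda_n:=n\bF(M_n)$. The truncation is called soft if $\lambda_n\to0$, hard if $\lambda_n\to\infty$, and intermediate if $\lambda_n$ has a finite positive limit.

The main result of Chakrabarty \cite[Theorem 2.2]{Ch} concerns the soft regime, with an extra growth condition on $M_n$ when $\alpha\ge2$. It says that for fixed $k$,
\begin{equation}\label{e:old}
\lambda_n^{-k}P(S_n/M_n\in\cdot)\longrightarrow\nu^{*k}/k!
\end{equation}
vaguely outside the ball of radius $k-1$. Here $\nu$ is the image of $\nu_+\otimes\sigma$ under $(y,s)\mapsto ys$, and $\nu_+(dy):=\alpha y^{-\alpha-1}dy+\delta_1(dy)$ on $(0,1]$. For hard truncation \cite{Ch} gives logarithmic asymptotics on certain scales, and it leaves the intermediate regime open.

Later work has refined \eqref{e:old} in dimension one. Integer multiples of $M_n$ are studied in \cite{Ch2} for a different truncation scheme. Kerriou and M\"orters \cite{KM} prove a local version for $M_n=n$, and name the mechanism the fewest-big-jumps principle. Chong and Borovkov \cite{CB} find exact asymptotics at all levels of order $M_n$, for summands censored from above, when $\alpha>2$ and $M_n\gg\sqrt{n\log n}$. In these papers the number of jumps is fixed, or grows at an unspecified slow rate. Berger, Birkner and Yuan \cite[Section 4.4]{BBY} discuss the expectation that a large level $x_n$ is reached by about $\lceil x_n/M_n\rceil$ jumps, and ask how Gaussian behavior turns into behavior with several jumps.

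We remove the restriction on the number of jumps, solve the intermediate regime, and describe that transition. Section \ref{sec:log} proves large deviation principles in $\bbr^d$ in all three regimes. It also corrects the range of the moderate deviation theorem of \cite{Ch}. Section \ref{sec:saddle} gives exact asymptotics in $\bbr^d$ in the intermediate and hard regimes, and in the soft regime beyond a polylogarithmic number of jumps. Section \ref{sec:soft} treats the remaining levels when $d=1$, and finds the point at which the fewest-big-jumps principle fails. Section \ref{sec:con} summarizes what is and is not covered.

The basic tools are classical: exponential tilting and saddle point approximation \cite{Daniels,BR}, Stone's method for local limit theorems \cite{Stone}, and the separation of summands by size \cite{Nagaev}. The closest precedent for Section \ref{sec:saddle} is the work of Knopova and Kulik \cite{KK} on densities of a fixed real L\'evy process, whose jumps may be bounded. For truncated summands with Weibull-like tails, the competition between Gaussian deviations and jumps is studied in \cite{KLP}.

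We end this section with notation. The index $n$ is often dropped, $u_n\ll w_n$ means $u_n/w_n\to0$, and $c,C$ are positive constants that may change from line to line. Put
\begin{gather*}
\xi_j:=X_{nj}/M,\qquad \xi:=\xi_1,\qquad T_n:=S_n/M,\qquad p:=\bF(M),\\
\ell:=\log(1/\lambda),\qquad V(y):=y^{-2}E(\|H\|^2\wedge y^2),\qquad v:=nV(M).
\end{gather*}
The following facts come from the theorems of Karamata and Potter \cite[Section 1.5]{BGT}. The function $V\ge\bF$ is regularly varying with index $-(\alpha\wedge2)$. We have $v\asymp\lambda$ if $\alpha<2$, and $v\gg\lambda$ otherwise. Moreover,
\begin{equation}\label{e:basic}
\bF(\epsilon M)\le Cp\epsilon^{-\alpha-1}\ \ (0<\epsilon\le1),\qquad \|E\xi\|=O(p),\qquad \frac{E\xi\xi^T}{V(M)}\to D,
\end{equation}
where $D=EHH^T/E\|H\|^2$ if $E\|H\|^2<\infty$, and $D=\int ss^T\sigma(ds)$ otherwise.

\section{Large deviations: the logarithmic scale}\label{sec:log}

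We use the term large deviation principle (LDP) as in \cite{DZ}. For $\kappa\ge0$ let
\[
\Gamma_\kappa(w):=\sup_{\theta\in\bbr^d}\Big\{\ip\theta w-\frac\kappa2\ip\theta{D\theta}\Big\}.
\]
In particular $\Gamma_0$ is zero at the origin and infinite elsewhere. We consider three kinds of scale $r_n$, each with a set $\cJ$:
\begin{itemize}
\item[(J1)] $r_n=1$ and $\cJ=\{0,1,2,\ldots\}$;
\item[(J2)] $1\ll r_n\ll n$ and $\cJ=[0,\infty)$;
\item[(J3)] $r_n=n$ and $\cJ=[0,1]$.
\end{itemize}

\begin{theorem}\label{t:ldp}
Let $r_n\gg\lambda_n$ be of one of these kinds. Put $\tau_n:=\log(r_n/\lambda_n)$, and suppose that $v_n\tau_n/r_n\to\kappa\in[0,\infty)$. Then $T_n/r_n$ satisfies the large deviation upper bound with speed $r_n\tau_n$ and rate function
\[
I(x):=\inf\{a+\Gamma_\kappa(x-y):a\in\cJ,\ \|y\|\le a\}.
\]
If $\sigma$ has full support, then it satisfies the LDP. For arbitrary $\sigma$, if (J2) holds and $\kappa=0$, then
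\begin{equation}\label{e:norm}
\log P(\|S_n\|>r_nM_n)\sim-r_n\log(r_n/\lambda_n).
\end{equation}
\end{theorem}

\begin{theorem}\label{t:mdp}
If $\sqrt{v_n}\ll r_n\ll v_n\log(2+r_n/\lambda_n)$, then $(T_n-ET_n)/r_n$ satisfies the LDP with speed $r_n^2/v_n$ and rate function $\Gamma_1$.
\end{theorem}

In the formula for $I$, the sum makes $ar_n$ jumps at a cost $\tau_n$ each, and a Gaussian deviation supplies the rest. If $\kappa=0$, then $I(x)=\lceil\|x\|\rceil$ under (J1) and $I(x)=\|x\|$ under (J2). If $d=1$, $\kappa>0$ and (J2) holds, then $I(x)=x^2/(2\kappa)$ for $|x|\le\kappa$ and $I(x)=|x|-\kappa/2$ otherwise. In the intermediate regime with $\alpha<2$, \eqref{e:norm} applies whenever $1\ll r_n\ll n$, and its right side is asymptotic to $-r_n\log r_n$.

The scale $r_n\asymp\lambda_n\to\infty$ with $\alpha<2$ is the subject of \cite[Theorem 3.1]{Ch}. That result and ours together cover, up to subsequences and constant factors, every $r_n\gg\sqrt{v_n}$ with $c\le r_n\le Cn$.

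For hard truncation and $\alpha>2$, our theorems show that the quadratic rate holds for deviations of $S_n$ of size $\sqrt n\ll c_n\ll nM_n^{-1}\log M_n$, and in general no further. The range in \cite[Theorem 3.2]{Ch}, as stated in the arXiv version, is therefore too large. For example, it includes $c_n=nM_n^{-1/2}$ when $\alpha>3$. There \eqref{e:norm} gives a logarithmic probability of order $nM_n^{-3/2}\log M_n$, rather than $c_n^2/n$.

Both proofs use the following consequence of Taylor's theorem and \eqref{e:basic}. If $\|\theta\|=t$, $0<\epsilon<1$ and $\epsilon t\le1$, then
\begin{multline}\label{e:taylor}
E\big[e^{\ip\theta\xi};\|\xi\|\le\epsilon\big]\\
=1+\tfrac12E\ip\theta\xi^2+O\big(\epsilon t^3V(M)+(1+t^2)\epsilon^{-\alpha-1}p\big).
\end{multline}

\begin{proof}[Proof of Theorem \ref{t:ldp}]
Note that $\tau\to\infty$ and $\tau\le\log(1/p)=O(\log M)$. Call $\xi_j$ small if $\|\xi_j\|\le\tau^{-1/2}$. Let $T'$ be the sum of the small summands, $N$ the number of the others, and $U:=\sum_j(\|\xi_j\|-1)^+$. Then $\|T_n-T'\|\le N+U$.

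Fix $\theta\in\bbr^d$, $a<1$ and $b\in\bbr$. The expectation of $e^{\tau(\ip\theta{T'}+aN+bU)}$ is the $n$th power of an expectation involving one summand. In the latter, the event $\|\xi\|>\tau^{-2}$ contributes
\[
O\big(p\tau^{2\alpha+2}(e^{\|\theta\|\sqrt\tau}+e^{a\tau})\big)=O(pe^{a'\tau})
\]
for some $a'\in(0,1)$, because $Ee^{|b|\tau L/M}\to1$. We have $pe^{a'\tau}=o(r/n)$ and $\tau^2V(M)\to0$. Thus \eqref{e:taylor} with $\epsilon=\tau^{-2}$ gives
\begin{equation}\label{e:cgf}
\frac1{r\tau}\log Ee^{\tau(\ip\theta{T'}+aN+bU)}\longrightarrow\frac\kappa2\ip\theta{D\theta}.
\end{equation}
This holds in a neighborhood of the origin, so $(T',N,U)/r$ is exponentially tight. By \cite[Theorem 4.5.3]{DZ} it satisfies the upper bound, with rate $\Gamma_\kappa(w)+a$ at $(w,a,0)$ for $a\ge0$, and infinite rate elsewhere. If $F$ is closed and $T_n/r\in F$, then $(T',N,U)/r$ lies in the closed set
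\[
\{(w,a,u):a\in\cJ,\ \mathrm{dist}(w,F)\le a+u\}.
\]
The infimum of the rate over this set is $\inf_FI$. This proves the upper bound.

For the lower bound fix $w\in\bbr^d$, $a\in\cJ$ and $y\ne0$ such that $\|y\|\le a$ and $y/\|y\|$ is in the support of $\sigma$. Let $j:=\lfloor ar\rfloor$ and $0<\epsilon<\|y\|/(2a)$. By regular variation, $P(\|\xi-y/a\|<\epsilon)\ge cp$. Consider the event that $j$ summands lie within $\epsilon$ of $y/a$, and that the other $n-j$ are small and have a sum within $\epsilon r$ of $rw$. The first requirement contributes a factor of at least
\[
\binom nj(cp)^j\ge(c\lambda/j)^j=e^{-(a+o(1))r\tau}.
\]
The other summands are all small with probability $e^{-o(r)}$, by \eqref{e:basic}. Conditionally on this, the scaled cumulant generating function of their sum has the limit in \eqref{e:cgf}, by the same calculation. Here we use that $j=o(n)$ under (J1) and (J2), while $\kappa=0$ under (J3). By the G\"artner--Ellis theorem, our event has probability at least $\exp\{-(a+\Gamma_\kappa(w)+o(1))r\tau\}$. On this event $T_n/r$ is within $(a+2)\epsilon$ of $y+w$ for large $n$. The case $y=0$ is the same with $j=0$. This proves the lower bound when $\sigma$ has full support. Taking $w=0$ and $a=\|y\|$ slightly larger than $1$ gives \eqref{e:norm}.
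\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mdp}]
Put $t:=r/v$. By the G\"artner--Ellis theorem it suffices to show that for every $\theta$,
\[
\log Ee^{t\ip\theta{\xi-E\xi}}=\tfrac12t^2V(M)\big(\ip\theta{D\theta}+o(1)\big).
\]
Passing to subsequences, we may assume that $t\to0$ or $t\ge c$. In the first case this is Taylor's theorem and \eqref{e:basic}. In the second case the hypothesis $t\ll\log(2+tv/\lambda)$ implies $t\ll\log(v/\lambda)=O(\log M)$. Hence $pe^{Ct}=o(V(M))$ for every $C$. For fixed small $\epsilon$, the event $\|\xi\|>\epsilon/t$ contributes $O(pe^{Ct})$. Apply \eqref{e:taylor} on its complement, and let $\epsilon\downarrow0$.
\end{proof}

\section{Large deviations: exact asymptotics with many jumps}\label{sec:saddle}

Let $K(\theta):=\log Ee^{\ip\theta\xi}$. If $\theta$ solves $n\nabla K(\theta)=x$, put $\Sigma:=n\nabla^2K(\theta)$ and define the saddle point density
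\[
\hat f_n(x):=\frac{\exp\{nK(\theta)-\ip\theta x\}}{\sqrt{(2\pi)^d\det\Sigma}}.
\]

\begin{theorem}\label{t:saddle}
Suppose that $\sigma$ has full support, that $\limsup\|x_n\|/n<1$, and that one of the following holds.
\begin{itemize}
\item[(a)] $v_n\to\infty$.
\item[(b)] $\liminf\lambda_n>0$ and $\|x_n\|\to\infty$.
\item[(c)] $\lambda_n\to0$, $\|x_n\|\gg\ell_n^{d+2}$, and outside some ball $H$ has a density $f$ with $f(y)\ge c\|y\|^{-d}\bF(\|y\|)$.
\end{itemize}
Then $n\nabla K(\theta_n)=x_n$ has a unique solution for large $n$, and whenever $1/M_n\ll h_n\ll1/\log M_n$,
\begin{equation}\label{e:local}
P\big(T_n\in x_n+[0,h_n)^d\big)\sim h_n^d\,\hat f_n(x_n).
\end{equation}
If $d=1$ and $x_n\ge ET_n$, the support assumption can be weakened to $\sigma(\{1\})>0$, and the density in (c) is needed only on the right half-line. If moreover $x_n-ET_n\gg\sqrt{v_n}$, then
\begin{equation}\label{e:tail}
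P(T_n>x_n)\sim\hat f_n(x_n)/\theta_n.
\end{equation}
\end{theorem}

Case (a) contains the hard regime. For $\alpha>2$ it contains every $M_n\ll\sqrt n$. Case (b) contains the intermediate regime. Neither case needs any smoothness of $H$. In terms of $S_n$, the cubes in \eqref{e:local} may grow arbitrarily slowly. This is best possible, since $H$ may be lattice valued.

Since $x_n$ is arbitrary, \eqref{e:local} holds uniformly in the level. Integrating it gives
\[
(1-o(1))\int_{B^-}\hat f_n\le P(T_n\in B)\le(1+o(1))\int_{B^+}\hat f_n
\]
for Borel sets $B=B_n$ all of whose sequences of points satisfy the hypotheses. Here $B^+$ is the closed $h_n\sqrt d$-neighborhood of $B$, and $B^-$ is the set of points whose closed $h_n\sqrt d$-neighborhood lies in $B$.

The difficulty in the proof is that, under the tilted law, the big jumps are nearly equal, so their sum is nearly lattice valued. Smaller jumps must provide the smoothing. We need three lemmas. The first is the standard smoothing argument of \cite{Stone}.

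\begin{lemma}\label{l:smooth}
Let $Z_n$ have characteristic function $\chi_n$, let $\Sigma_n$ be positive definite, and let $h_n^2\|\Sigma_n^{-1}\|\to0$. Suppose that for every $R$,
\begin{equation}\label{e:fourier}
\int_{\|\omega\|\le R/h_n}\big|\chi_n(\omega)-e^{-\ip\omega{\Sigma_n\omega}/2}\big|\,d\omega=o\big((\det\Sigma_n)^{-1/2}\big).
\end{equation}
Then the measures $\Lambda_n:=h_n^{-d}\sqrt{(2\pi)^d\det\Sigma_n}\,P(Z_n/h_n\in\cdot)$ converge vaguely to Lebesgue measure, and they are uniformly bounded on unit cubes.
\end{lemma}

\begin{proof}
Take a positive, continuous, integrable $g$ whose Fourier transform has compact support, and fix $a\in\bbr^d$. By Fourier inversion and \eqref{e:fourier}, uniformly in $y_0$,
\[
\int g(y-y_0)e^{i\ip ay}\Big\{\Lambda_n(dy)-e^{-h_n^2\ip y{\Sigma_n^{-1}y}/2}dy\Big\}\to0.
\]
The Gaussian factor is at most $1$ and tends to $1$. Taking $y_0=0$ and using L\'evy's continuity theorem gives the first claim. Taking $a=0$ gives the second.
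\end{proof}

From now on write $x=x_n$, $\theta=\theta_n=tu$ with $t\ge0$ and $u\in\cS$. Let $P_\theta$ be the law under which the summands are i.i.d.\ and tilted by $e^{\ip\theta\xi-K(\theta)}$. In the one-sided version of the theorem, only $u=1$ occurs in the arguments below.

\begin{lemma}\label{l:theta}
Under the support assumption and $\limsup\|x\|/n<1$, the solution $\theta$ exists and is unique for large $n$. It satisfies $t=O(\log M)$ and $K(\theta)=O(1)$. Moreover, $\|x-ET_n\|\le Cvt$ if $t\le1$, and $\|x\|\le C(vt+\lambda e^t)$ if $t\ge1$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\|x\|\le(1-3\eta)n$. By the support assumption and compactness, $P(\ip u\xi\ge1-\eta)\ge cp$ uniformly in $u\in\cS$. Hence
\begin{equation}\label{e:Klow}
e^{K(tu)}\ge cpe^{(1-\eta)t}.
\end{equation}
So the strictly concave function $\ip\theta x-nK(\theta)$, which vanishes at the origin, is negative on a sphere of radius $C\log M$. It is finite near that ball for large $n$, and so has a unique critical point, which lies inside.

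Choose $A$ with $P(\|H\|\le A)\ge1/2$. Since $tA/M\to0$, we get $K(\theta)\ge-C$. Suppose that $K(\theta)\to\infty$ along a subsequence. Then $t\to\infty$. Splitting at $\|\xi\|=1/t$ and using \eqref{e:basic} and \eqref{e:Klow},
\[
P_\theta(\ip u\xi\le1-2\eta)\le e^{1-K(\theta)}+Ct^{\alpha+1}e^{-\eta t}\to0.
\]
Also $E_\theta\ip u\xi^-\le e^{-K(\theta)}/t\to0$. Hence $\ip ux/n=E_\theta\ip u\xi\ge1-2\eta-o(1)$, a contradiction.

The bound for $t\le1$ holds because $\|\nabla^2K\|\le CV(M)$ on the unit ball. For $t\ge1$, splitting at $\|\xi\|=1/t$ and $\|\xi\|=1/2$ gives
\[
\|E\xi e^{\ip\theta\xi}\|\le C\big(tV(M)+pt^{\alpha+1}e^{t/2}+pe^t\big),
\]
and the last claim follows.
\end{proof}

By passing to subsequences, we may assume in cases (b) and (c) that $v=O(1)$. Then $t\to\infty$ by Lemma \ref{l:theta}. Let $\phi$ be the characteristic function of $\xi-x/n$ under $P_\theta$. With $\xi'$ an independent copy of $\xi$, put
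\[
\Psi(\omega):=n(1-|\phi(\omega)|^2)=nE_\theta\big[1-\cos\ip\omega{\xi-\xi'}\big].
\]

\begin{lemma}\label{l:decay}
Under the hypotheses of Theorem \ref{t:saddle}, for every $\delta>0$ there are $c,\epsilon>0$ such that for large $n$,
\[
\Psi(\omega)\ge c\max\{v,\log^2(1+\|\omega\|)\},\qquad\delta\le\|\omega\|\le\epsilon M.
\]
Furthermore, $\Psi\to\infty$ uniformly on $\{\delta\le\|\omega\|\le R\}$ for every $R$.
\end{lemma}

\begin{proof}
Put $e:=\omega/\|\omega\|$. One of the vectors $u\pm e$ makes an angle of at most $\pi/4$ with $u$ and with one of $\pm e$. By the support assumption and compactness, there are $c_0,y_0>0$, independent of $u$ and $e$, such that for $y\ge y_0$,
\[
P\big(y<\|H\|\le2y,\ \ip uH\ge c_0y,\ |\ip eH|\ge c_0y\big)\ge c_0\bF(y).
\]
Enlarge $y_0$ so that $c_0y_0\ge2A$, with $A$ as in the previous proof. Restrict $\xi'$ to $\|\xi'\|\le A/M$, an event of $P_\theta$-probability at least $c$. Let $y_1:=M/(4\max\{1,\|\omega\|\})$, which is at least $y_0$ if $\epsilon$ is small. For $y_0\le y\le y_1$, on the displayed event we have
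\[
c_0y\|\omega\|/(2M)\le|\ip\omega{\xi-\xi'}|\le1.
\]
So that event contributes at least $cn\bF(y)(y\|\omega\|/M)^2e^{c_0ty/M}$ to $\Psi(\omega)$.

Sum over $y=2^{-i}y_1\ge y_0$. Since $y_1^2V(y_1)=2\int_0^{y_1}y\bF(y)dy$, the sum of $y^2\bF(y)$ over these $y$ is at least $cy_1^2V(y_1)$. Using this, and separately the term $y=y_1$, Potter's bounds give
\begin{equation}\label{e:Psi}
\Psi(\omega)\ge c\|\omega\|^a\big(v+\lambda e^{ct/\max\{1,\|\omega\|\}}\big),\qquad a:=(\alpha\wedge2)/2.
\end{equation}
This proves the lemma in cases (a) and (b).

In case (c), $\gamma:=\lambda e^tt^{-d-2}\to\infty$. Otherwise, along a subsequence, $t=O(\ell)$ and Lemma \ref{l:theta} would give $\|x\|=O(\ell^{d+2})$. On the ball of radius $1/t$ about $(1-2/t)u$, the $P_\theta$-density of $\xi$ is at least $cpe^t$. The average of $1-\cos(\ip\omega y-y')$ over $y$ in this ball is at least $c\min\{1,\|\omega\|^2/t^2\}$, for any real $y'$. Therefore
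\[
\Psi(\omega)\ge c\gamma\min\{t^2,\|\omega\|^2\}.
\]
This suffices for $\|\omega\|\le e^{2t/a}$. For larger $\omega$, \eqref{e:Psi} and $\lambda\ge e^{-t}$ give $\Psi(\omega)\ge c\|\omega\|^{a/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:saddle}]
We check \eqref{e:fourier} for $T_n-x$ under $P_\theta$, for any $h_n\gg1/M$. Since $\ip\omega{\Sigma\omega}\ge\Psi(\omega)$, the smallest eigenvalue of $\Sigma$ tends to infinity and is at least $cv\ge c\lambda$. The exponential moment of $L$ gives $E_\theta[\|\xi\|^3;\|\xi\|>2]=O(p)$. Hence
\[
nE_\theta|\ip\omega{\xi-x/n}|^3\le C\|\omega\|\ip\omega{\Sigma\omega}.
\]
So for small fixed $\delta$ and $\|\omega\|\le\delta$,
\[
n\log\phi(\omega)=-\tfrac12\ip\omega{\Sigma\omega}(1+O(\|\omega\|)),\qquad|\phi(\omega)|^n\le e^{-\ip\omega{\Sigma\omega}/4}.
\]
Substitute $\omega=\Sigma^{-1/2}\omega'$ and use dominated convergence. This shows that the ball $\|\omega\|\le\delta$ contributes $o((\det\Sigma)^{-1/2})$ to \eqref{e:fourier}. So does the Gaussian term outside that ball.

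For $\phi^n$ outside the ball we use the kernel argument behind Esseen's concentration inequality (see \cite[Chapter III]{Petrov}). Let $n':=2\lfloor n/4\rfloor$ and $g(\omega):=\prod_i(1-|\omega_i|\sqrt d/\delta)^+$. The function $|\phi|^{n'}$ is a characteristic function, and $g$ has a nonnegative Fourier transform. Thus for every $\omega_0$,
\[
\int g(\omega-\omega_0)|\phi(\omega)|^{n'}d\omega\le\int g(\omega)|\phi(\omega)|^{n'}d\omega\le C(\det\Sigma)^{-1/2}.
\]
Partition $\bbr^d$ into cubes of side $\delta/\sqrt d$. The integral of $|\phi|^{n'}$ over each is at most $C(\det\Sigma)^{-1/2}$, and $|\phi|^n\le|\phi|^{n'}e^{-\Psi/4}$. With $\Omega:=\{\delta\le\|\omega\|\le\epsilon M\}$, we get
\[
\int_\Omega|\phi|^n\le C(\det\Sigma)^{-1/2}\sum_{\text{cubes }\mathcal C}\ \sup_{\mathcal C\cap\Omega}e^{-\Psi/4}.
\]
The sum tends to zero by Lemma \ref{l:decay} and dominated convergence. This proves \eqref{e:fourier}.

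Finally,
\[
P(T_n\in B)=e^{nK(\theta)-\ip\theta x}E_\theta\big[e^{-\ip\theta{T_n-x}};T_n\in B\big].
\]
Since $th_n\to0$, Lemma \ref{l:smooth} gives \eqref{e:local}. For \eqref{e:tail}, apply that lemma with $h_n=1/t$ and integrate $e^{-y}\one(y>0)$. The required condition $t^2\Sigma\to\infty$ is clear if $t\ge1$. If $t\le1$, it follows from $t^2\Sigma\ge ct^2v\ge c(x-ET_n)^2/v$.
\end{proof}

The density assumption in (c) cannot simply be dropped. Take $d=1$, $L=0$ and $H$ symmetric. Obtain $|H|$ from a Pareto variable with tail $1/y$ by rounding values in $[2^{i-1},2^i)$ down to a multiple of $2^i/(2i)$. Let $M_n=2^i$ with $i=\lceil2\log_2n\rceil$, so that $\ell\asymp i$. Let $x\sim\ell^4$ lie midway between two points of $(2i)^{-1}\mathbb Z$, and let $h=\ell^{-2}$. By symmetry $x\ge c\lambda\sinh t$, so $t\le(1+o(1))\ell$. Summands that are at least $1/2$ lie in $(2i)^{-1}\mathbb Z$. Under $P_\theta$, the sum of the others has mean and variance $O(\lambda te^{t/2})=O(\lambda^{1/3})$. Therefore $P_\theta(T_n\in[x,x+h))=O(\ell^2\lambda^{1/3})$. But $\Sigma=O(x)$, so \eqref{e:local} would make this probability at least $c\ell^{-4}$.

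\section{Large deviations: exact asymptotics in the soft truncation regime}\label{sec:soft}

Throughout this section $d=1$, $L=0$, $\sigma(\{1\})>0$ and $\lambda_n\to0$. In view of Theorem \ref{t:saddle}(a), we assume that $v_n=O(1)$. We also assume that $\log M_n=n^{o(1)}$, so that $\ell=n^{o(1)}$. Put
\[
\lambda_+:=nP(H>M),\qquad a_j:=\lambda_+^j/j!,\qquad Y_i:=(H_1+\cdots+H_i)/M.
\]
Thus $Y_i$ is the rescaled untruncated walk. Let $Z$ be standard normal and $\bPhi_w(y):=P(\sqrt wZ>y)$ for $w\ge0$.

We record how far a big jump falls short of the threshold by the measure
\[
\pi(du):=\frac{P(1-\xi\in du,\ \xi>1/3)}{P(H>M)},\qquad\text{and put}\qquad W_j(s):=\pi^{*j}([0,s)).
\]
Lemma \ref{l:bessel} below evaluates $W_j$ in terms of a Bessel function.

\begin{theorem}\label{t:grow}
Suppose that $H$ has a regularly varying density on some right half-line, and that $1\ll r=r_n\le\ell^4$. Let $m$ be an integer nearest to $r$.
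\begin{itemize}
\item[(i)] If $v\ell\le r^{-5}$, then
\[
P(T_n>r)\sim a_m\max\{1,W_m(m-r)\}P(Y_{n-m}>r-m)+\sum_{j>m}a_jW_j(j-r).
\]
\item[(ii)] If $v\ell>r^{-5}$, then
\[
P(T_n>r)\sim\sum_{j\ge0}a_jEW_j(j-r+\sqrt vZ).
\]
\end{itemize}
\end{theorem}

Case (i) holds for large $n$ if $\alpha<2$, or if $M_n\ge n^{1/2+\gamma}$ for some $\gamma>0$. Case (ii) describes the exact transition between Gaussian behavior and several jumps. Levels $r\gg\ell^3$ are covered by Theorem \ref{t:saddle}(c), so the two ranges overlap.

An unnecessary jump costs a factor of about $e^{-\ell}$. In return it lets all the jumps fall further short of $M_n$, which gains a factor $e^{c\sqrt r}$. The next result locates the balance. Let $N$ be the number of summands with $\xi_j>1/3$.

\begin{corollary}\label{c:fewest}
In case (i) of Theorem \ref{t:grow}, let $k:=\lceil r\rceil$. Suppose that $k-r\to s\in(0,1)$ and $r/\ell^2\to\beta\in[0,\infty]$, and put
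\[
\beta_s:=\frac{(\sqrt s+\sqrt{s+1})^2}{4\alpha}.
\]
If $\beta<\beta_s$, then $P(N=k\mid T_n>r)\to1$ and $P(T_n>r)\sim a_kW_k(k-r)$. If $\beta>\beta_s$, then $P(N>k\mid T_n>r)\to1$ and $P(T_n>r)\gg a_kW_k(k-r)$.

If $P(H>y)$ is a constant multiple of $y^{-\alpha}$ for large $y$, then
\begin{equation}\label{e:pareto}
W_k(k-r)\sim\nu_+^{*k}((r,\infty))\sim\frac{\exp\{2\sqrt{\alpha k(k-r)}+(1+\alpha/2)s\}}{\sqrt{4\pi}\,(\alpha ks)^{1/4}}.
\end{equation}
\end{corollary}

So for Pareto tails, the fixed-$k$ formula \eqref{e:old} remains exact for $k$ below $\beta_s\ell^2$ and is false beyond it.

The last result treats bounded levels and needs no density. For $\alpha>2$ and $M_n\gg\sqrt{n\log n}$, the Gaussian terms in it are negligible, and it is essentially the result of \cite{CB}; see also \cite[Theorems 2.2--2.4]{Ch}.

\begin{theorem}\label{t:bounded}
Let $r_n\to r\in[0,\infty)$ and $k:=\lceil r\rceil$. Put $c_n:=\nu_+^{*k}((r,\infty))$ if $r<k$, and $c_n:=P(Y_{n-k}>r_n-k)$ if $r=k$. Then
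\[
P(T_n>r_n)\sim\sum_{0\le j<r}a_j\bPhi_v(r_n-j)+a_kc_n.
\]
\end{theorem}

We need one lemma about the big jumps and one about the small summands. Let
\[
\psi(z):=\int e^{-zu}\pi(du),\qquad\Theta_j(s):=\inf_{z\ge0}e^{zs}\psi(z)^j,
\]
and let $I_0(w):=\sum_{i\ge0}(w/2)^{2i}/(i!)^2$ be the modified Bessel function.

\begin{lemma}\label{l:bessel}
Under the density assumption of Theorem \ref{t:grow}, $W_j\le W_{j+1}$, and $W_j'\le CjW_j$ almost everywhere on $(0,\infty)$. If $j=j_n\ge1$ and $0<s=s_n\ll j$, then with $w:=2\sqrt{\alpha js}$,
\[
W_j(s)\sim e^{-w}I_0(w)\,\Theta_j(s),\qquad(\log\Theta_j)'(s)\sim\sqrt{\alpha j/s}.
\]
Consequently $\log W_j(s)\sim w$ if $w\to\infty$, and
\begin{equation}\label{e:gain}
W_j(s+1/2)\ge cj^{-1/2}e^{c\sqrt{j/(s+1)}}\,W_j(s).
\end{equation}
\end{lemma}

\begin{proof}
By Karamata's theorem, $\pi=\delta_0+g(u)du$, where $g(u)\to\alpha(1-u)^{-\alpha-1}$ uniformly on $[0,2/3)$. The atom gives $W_j\le W_{j+1}$. On $(0,\infty)$ the density of $\pi^{*j}$ is $\sum_{i<j}g*\pi^{*i}\le CjW_j$.

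The minimizer $z$ in $\Theta_j(s)$ solves $-\psi'(z)/\psi(z)=s/j$, so $z\to\infty$. Then $\int u^ie^{-zu}g(u)du\sim\alpha\,i!\,z^{-i-1}$ for fixed $i$. Hence $(\log\Theta_j)'(s)=z\sim\sqrt{\alpha j/s}$, and $q:=zs\sim\alpha j/z\sim w/2$. Let $U$ be $z$ times the sum of $j$ independent variables with law $e^{-zu}\pi(du)/\psi(z)$. Then $EU=q$ and
\[
W_j(s)=\Theta_j(s)\,E[e^{U-q};U<q].
\]
Each term of $U$ is nonzero with probability asymptotic to $\alpha/z$. Given that it is nonzero, its density converges to $e^{-y}$ and is at most $Ce^{-y}$.

Suppose that $q\to q_0<\infty$. Then $U$ converges in total variation to a Poisson$(q_0)$ sum of standard exponential variables. The expectation above therefore converges to $e^{-2q_0}\sum_iq_0^{2i}/(i!)^2=e^{-2q_0}I_0(2q_0)$.

Suppose that $q\to\infty$. Then $U$ has variance asymptotic to $2q$, and the third absolute moments of its terms add up to $O(q)$. Pairing the atom with the continuous part shows that the characteristic function $\chi$ of one term satisfies $1-|\chi(\omega)|^2\ge cz^{-1}\min\{1,\omega^2\}$. So $|\chi(\omega)|^j\le e^{-cq\min\{1,\omega^2\}}$. Lyapunov's theorem and dominated convergence give \eqref{e:fourier} for $U-q$ with $h_n=1$. By Lemma \ref{l:smooth}, the expectation is asymptotic to $(4\pi q)^{-1/2}\sim e^{-w}I_0(w)$.

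The last two claims follow from $\Theta_j(0+)=1$ and $e^{-w}I_0(w)\asymp(1+w)^{-1/2}$.
\end{proof}

\begin{lemma}\label{l:small}
Let $\ell^{-12}\le b=b_n\to0$ and $\eta:=b^{2/3}$. Put
\[
G_i(y):=P\big(\xi_1+\cdots+\xi_i>y,\ \max_{j\le i}\xi_j\le b\big).
\]
Fix $A>0$ and let $e(y):=\lambda^{A(1+y^+)}$. The following hold uniformly in $y$ and $i\le n$.
\begin{itemize}
\item[(i)] If $v\ell\le b\eta$, then $G_i(y)+\bPhi_v(y)=O(e(y))$ for $y\ge\eta$.
\item[(ii)] If $v\ell>b\eta$, then $G_i(y)\le C\ell^{13}\bPhi_v(y)+O(e(y))$. If in addition $i\ge n-\ell^5$, then $G_i(y)=(1+o(1))\bPhi_v(y)+O(e(y))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_*:=\ell/(2b)\le\ell^{13}$ and $\varphi(z):=E[e^{z\xi};\xi\le b]$. Write $\zeta$ for any quantity that is smaller than every negative power of $\ell$, uniformly in $0\le z\le z_*$. In particular $1/n=\zeta$.

Put $\epsilon:=\lambda^{1/(4\alpha+4)}$. By \eqref{e:basic}, $nP(|\xi|>\epsilon)\le C\lambda^{3/4}$, while $e^{z\xi}\le\lambda^{-1/2}$ on $\{\xi\le b\}$. Also $nE[|\xi|^3;|\xi|\le\epsilon]\le\epsilon v$ and $nE\xi=O(\lambda)$. Taylor expansion on $\{|\xi|\le\epsilon\}$ therefore gives
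\begin{gather*}
n(\varphi(z)-1)=vz^2/2+\zeta,\qquad n\varphi'(z)=vz+\zeta,\\
n\varphi''(z)=v+\zeta,\qquad nE[|\xi|^3e^{z\xi};\xi\le b]=\zeta.
\end{gather*}
Thus $G_i(y)\le2e^{-zy+vz^2/2}$ for $0\le z\le z_*$, and the same bound holds for $\bPhi_v(y)$. For $y\ge\max\{\eta/2,vz_*\}$, the choice $z=z_*$ bounds both by $2\lambda^{y/(4b)}$. This is $O(e(y))$ because $\eta\gg b$. That proves (i), and also (ii) for $y\ge vz_*$.

Now let $v\ell>b\eta$, so that $v\ge\ell^{-21}$. For $0\le y\le vz_*$ take $z=y/v$. Then
\begin{equation}\label{e:mills}
e^{y^2/(2v)}\bPhi_v(y)\ge c/(1+z\sqrt v)\ge c\ell^{-13},
\end{equation}
which gives the first claim in (ii). Let $i\ge n-\ell^5$, and let $U$ be the sum of $i$ independent variables with law $e^{zx}P(\xi\in dx,\xi\le b)/\varphi(z)$. By the Berry--Esseen theorem, $U$ is within $\zeta$ of $N(y,v)$ in Kolmogorov distance. The function $u\mapsto e^{-z(u-y)}\one(u>y)$ has total variation at most $2$. Hence
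\begin{align*}
G_i(y)&=\varphi(z)^ie^{-zy}E[e^{-z(U-y)};U>y]\\
&=(1+\zeta)e^{-y^2/(2v)}\big(e^{y^2/(2v)}\bPhi_v(y)+\zeta\big).
\end{align*}
By \eqref{e:mills} this is $(1+o(1))\bPhi_v(y)$. For $y<0$, take $z=0$ and use $\bPhi_v(y)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grow}]
Take $b=r^{-3}$, $\eta=r^{-2}$ and $A=3$ in Lemma \ref{l:small}. Its two cases are then those of the theorem. Let $\tilde v:=0$ in case (i) and $\tilde v:=v$ in case (ii). Define
\[
\tilde W_j(s):=EW_j(s+\sqrt{\tilde v}Z)=\int\bPhi_{\tilde v}(u-s)\pi^{*j}(du),\qquad Q(y):=\sum_ja_j\tilde W_j(j-y).
\]
Call a summand big if $\xi_j>1/3$, and medium if $b<\xi_j\le1/3$.

\emph{Step 1: too many big summands.} Let $k:=\lceil r\rceil$ and $j_*:=k+2+\lceil r/\sqrt\ell\rceil$. We have $Q(r)\ge a_{k+1}/2$. The total mass of $\pi$ is at most $C$, and
\[
\sum_{j>j_*}a_jC^j\le2a_{k+1}\lambda_+^{r/\sqrt\ell}C^{2r}=o(Q(r)).
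\]
So terms with $j>j_*$ may be dropped, both from $Q$ and from $P(T_n>r)=\sum_jP(N=j,T_n>r)$. For $j\le j_*$ we have $\binom njP(H>M)^j\sim a_j$ uniformly.

\emph{Step 2: growth of $Q$.} For $j\le j_*$ we have $a_j\tilde W_j\le(Cr/\lambda)a_{j+1}\tilde W_{j+1}$. By Step 1, $Q(y-1)\le(Cr/\lambda)Q(y)$ for $y\le r$. Hence
\begin{equation}\label{e:G1}
Q(r-i)\le(Cr/\lambda)^iQ(r),\qquad i=1,2,\ldots.
\end{equation}
We claim that half a step is cheaper: for every fixed $B$ and large $n$,
\begin{equation}\label{e:G2}
Q(r-1/2)\le r^{-B}\lambda^{-1}Q(r).
\end{equation}
By the argument just given, it suffices to show that $\tilde W_j(s)\le e^{-cr^{1/16}}\tilde W_j(s+1/2)$ for $j\le j_*$ and $s=j-r+1/2$. Split the integral defining $\tilde W_j(s)$ at $u_*:=s+\sqrt r$. For $u\ge u_*$, since $\tilde v=O(1)$,
\[
\bPhi_{\tilde v}(u-s)\le e^{-c\sqrt r}\,\bPhi_{\tilde v}(u-s-1/2).
\]
The part with $u<u_*$ equals $EW_j(\min\{u_*,s+\sqrt{\tilde v}Z\})$. It vanishes unless $u_*>0$, and then $j\sim r$. Also $u_*=O(r^{7/8})$, because $\ell\ge r^{1/4}$. So \eqref{e:gain} bounds this part by $e^{-cr^{1/16}}\tilde W_j(s+1/2)$. This proves \eqref{e:G2}.

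\emph{Step 3: medium summands.} Let $\rho:=nP(|H|>bM)\le\lambda r^C$. The probability that $T_n>r$, with $j$ big and $i$ medium summands, is at most
\begin{equation}\label{e:ji}
\rho^ia_j\int G_{n-j-i}(r-j-i/3+u)\,\pi^{*j}(du).
\end{equation}
Note that $e(y)\le2\sum_{l\ge1}\lambda^{3l}\bPhi_{\tilde v}(y-l)$. For $j\le j_*$, in both cases of Lemma \ref{l:small},
\[
G_{n-j-i}(y)\le C_i\bPhi_{\tilde v}(y-\eta)+Ce(y),
\]
with $C_1=2$ and $C_i=C\ell^{13}$ for $i\ge2$. So the sum of \eqref{e:ji} over $j\le j_*$ is at most
\[
\rho^i\Big\{C_iQ(r-i/3-\eta)+C\sum_{l\ge1}\lambda^{3l}Q(r-i/3-l)\Big\}.
\]
For $i=1$ this is $o(Q(r))$, by \eqref{e:G2} for the first term and \eqref{e:G1} for the rest. For $i\ge2$ we have $\lceil i/3+\eta\rceil\le2i/3$, so \eqref{e:G1} shows that the sum over $i\ge2$ is $o(Q(r))$. Therefore
\begin{equation}\label{e:main}
P(T_n>r)=(1+o(1))\sum_{j\le j_*}a_j\int G_{n-j}(r-j+u)\,\pi^{*j}(du)+o(Q(r)).
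\end{equation}
By \eqref{e:G1}, changing $G_{n-j}$ here by $O(e(\cdot))$ changes the sum by $o(Q(r))$. Lemma \ref{l:small}(ii) now proves case (ii).

\emph{Step 4: case (i).} In \eqref{e:main} we may replace $G_{n-j}(y)$ by zero for $y\ge\eta$. The terms with $j<m$ then vanish. Since $v/\eta^2\to0$, Chebyshev's inequality gives $G_{n-j}(-\eta)\to1$. If $j-r\ge2\eta$, the integral thus lies between $(1-o(1))W_j(j-r-\eta)$ and $W_j(j-r+\eta)$. Both are asymptotic to $W_j(j-r)$, because $W_j'\le CjW_j$ and $j_*\eta\to0$. This handles all $j>m$. It also handles $j=m$ if $m-r\ge2\eta$, since then $W_m(m-r)\ge1$ and $P(Y_{n-m}>r-m)\to1$.

Suppose that $m-r<2\eta$. Only $u<3\eta$ contributes to the term $j=m$. The measure $\pi^{*m}$ has a unit atom at zero and gives mass $1+o(1)$ to $[0,3\eta)$. So $\max\{1,W_m(m-r)\}\to1$, and the integral is
\[
(1+o(1))G_{n-m}(r-m)+O(\lambda^3)=(1+o(1))P(Y_{n-m}>r-m)+O(\rho).
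\]
The error $a_m\rho$ is $o(Q(r))$, because $Q(r)\ge a_{m+1}W_{m+1}(1/2)\ge a_{m+1}e^{c\sqrt r}$.

Finally, $Q(r)$ is at most a constant times the right side of (i). Indeed $\liminf P(Y_{n-m}>0)>0$, since the normalized untruncated sums converge to a stable or normal law that charges $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:fewest}]
The preceding proof treats each value of $N$ separately. Since $s\in(0,1)$, it gives
\[
\sum_j\big|P(N=j,T_n>r)-a_jW_j(j-r)\big|=o(Q(r)).
\]
By Lemma \ref{l:bessel}, uniformly in $1\le i\le j_*-k$,
\begin{multline*}
\log\frac{a_{k+i}W_{k+i}(k+i-r)}{a_kW_k(k-r)}\\
=-i\ell(1+o(1))+2\sqrt{\alpha r}\,\big(\sqrt{s+i}-\sqrt s+o(\sqrt i)\big).
\end{multline*}
By concavity, $\sqrt{s+i}-\sqrt s\le i(\sqrt{s+1}-\sqrt s)$. If $\beta<\beta_s$, the right side is therefore at most $-ci\ell$, and the term $j=k$ dominates. If $\beta>\beta_s$, the right side tends to infinity for $i=1$.

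For Pareto tails, $\log\psi(z)=\alpha/z+(\alpha+\alpha^2/2)/z^2+O(z^{-3})$. Minimizing gives
\[
\log\Theta_k(k-r)=2\sqrt{\alpha k(k-r)}+(1+\alpha/2)s+o(1).
\]
The quantities $\nu_+^{*k}((r,\infty))$ and $W_k(k-r)$ differ only through configurations with a jump of size at most $1/3$. These exist only if $k-r>2/3$, and then have mass $O(kW_k(1/3))=o(W_k(k-r))$. Lemma \ref{l:bessel} now gives \eqref{e:pareto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
If $v\ge c$ along a subsequence, Lindeberg's theorem and $P(T_n\ne Y_n)\le\lambda$ show that both sides are asymptotic to $\bPhi_v(r_n)$. So assume that $v\to0$. Then $Y_n\to0$ in probability. Considering one summand larger than $2\epsilon M$ gives $P(Y_{n-k}>\epsilon)\ge c\lambda\epsilon^{-\alpha}$ for large $n$, with $c$ independent of $\epsilon$. Hence $\lambda/c_n\to0$, whether or not $r=k$.

Choose $b\ge1/\ell$ tending to zero so slowly that $(v+\lambda/c_n)b^{-B}\to0$ for every $B$. Define $\pi_b$ like $\pi$, with $b$ in place of $1/3$. Its total mass is $O(b^{-\alpha-1})$, and its atom at zero has mass tending to $1$. On each interval $[0,1-\epsilon]$ it converges weakly to the image of $\nu_+$ under $y\mapsto1-y$. Counting the summands above $b$,
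\begin{multline*}
P(T_n>r_n)=(1+o(1))\sum_{j\le k}a_j\int G_{n-j}(r_n-j+u)\,\pi_b^{*j}(du)\\+O(\lambda^{k+1}b^{-C}).
\end{multline*}
Errors of the last type are $o(a_kc_n)$.

Use Lemma \ref{l:small} with $A=k+2$. In both of its cases, for fixed $\epsilon>0$ and $y\ge-\epsilon/2$,
\[
G_{n-j}(y+\epsilon)\le C_\epsilon v\,G_{n-j}(y)+O(\lambda^{k+2}).
\]
The limiting $\pi_b^{*j}$-mass of $(0,\epsilon]$ tends to zero as $\epsilon\downarrow0$. So for $j\le r$, the $j$th integral is $(1+o(1))G_{n-j}(r_n-j)$ up to a negligible error. If $j<r$, Lemma \ref{l:small} lets us replace this by $\bPhi_v(r_n-j)$. If $j=r=k$, it equals $(1+o(1))c_n+O(\lambda b^{-\alpha-1})\sim c_n$.

It remains to treat $j=k>r$. By Chebyshev's inequality, $G_{n-k}(-\epsilon)\to1$ and $G_{n-k}(\epsilon)=O(v)$ for every $\epsilon>0$. Since $\nu_+^{*k}$ has no atom at $r$, the integral converges to $\nu_+^{*k}((r,\infty))$.
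\end{proof}

\section{Conclusions}\label{sec:con}

On the logarithmic scale, the three truncation regimes fit one picture. At a level $r_nM_n$ with $r_n\gg\lambda_n$, each jump costs $\log(r_n/\lambda_n)$, and the jumps compete with a Gaussian deviation of variance $v_nM_n^2$. For exact asymptotics, the intermediate regime behaves like the hard one: the saddle point formula holds in both without any smoothness of the summands. In the soft regime that formula can fail without smoothness.

Let $d=1$, $L=0$, $\sigma(\{1\})>0$ and $\log M_n=n^{o(1)}$, and let $H$ have a regularly varying density on a right half-line. Then, after passing to subsequences, Theorems \ref{t:saddle}, \ref{t:grow} and \ref{t:bounded} give exact asymptotics for every probability $P(S_n>x_n)\to0$ with $0\le x_n\le(1-\epsilon)nM_n$. The fewest-big-jumps principle describes only the first part of this range, which ends at about $\ell_n^2$ jumps.

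Three cases are not settled here at the exact level. The first is the soft regime in dimension $d\ge2$, with $v_n$ bounded, at levels between $M_n$ and a constant multiple of $\ell_n^{d+2}M_n$. The second is that of spectral measures without full support in dimension $d\ge2$. The third is that of levels asymptotic to $nM_n$ or larger.

\end{document}
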